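\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Detecting qubit--qudit entanglement: a Lorentzian completion of the PPT test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a test based on Partial Lorentz Transformations (PLT) that is necessary and sufficient for the separability of a qubit and an $n$ level system, for every $n$. One asks whether the state can be made from a state with $k$ extra symmetric qubits and positive partial transposes, by boosting each extra qubit to a prescribed Lorentz frame and discarding it. For given frames this is a semidefinite program. We prove that, with $k=\lceil (n-3)(3n-1)/8\rceil$, a state is separable if and only if the answer is yes for all frames. In particular, two extra qubits detect every bound entangled $2\times4$ state, whereas without the boosts no fixed number of qubits does so. The growth $k\sim n^2$ is optimal. The test is also complete for symmetric states of $N$ qubits, with $k=\lfloor (N-2)^2/4\rfloor$. We work out an explicit family of bound entangled states.
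\end{abstract}

\maketitle

\section{I. Introduction}

Deciding from a density matrix whether a state is entangled is a basic problem of quantum information, and complete solutions are rare. For two qubits one can use the Positive Partial Transpose (PPT) test \cite{peres,hhh}. One can also use the Partial Lorentz Transformation (PLT) test of Samuel, Shivam and Sinha \cite{sss,sss2}. This rests on two facts: the states of a qubit fill the forward light cone of Minkowski space, and a Lorentz transformation of one qubit preserves separability. In terms of the Lorentz singular values of the state \cite{vdd,avron}, it reads $\mu_0\geq\mu_1+\mu_2+\mu_3$. Its authors expected the Lorentzian approach to reach larger systems.

The natural next step is a qubit coupled to a qudit with $n$ levels, since the Lorentz group still acts. Here the PPT test is complete only for $n\leq3$ \cite{stormer,hhh,ph}. Doherty, Parrilo and Spedalieri (DPS) strengthened it by asking for a PPT extension to $k$ extra copies of a subsystem \cite{dps}. Each entangled state fails their test for some $k$, but for $n\geq4$ no single $k$ works for all states. Fawzi proved that, for these $n$, no semidefinite program of finite size describes the separable states \cite{fawzi}.

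Here we show that PLTs make the extension test terminate. If each extra qubit may be boosted to its own Lorentz frame, a number of qubits that depends only on $n$ detects all entanglement. We give this number explicitly and show that it is optimal up to a constant factor.

Section II states the test as a recipe, together with our two main theorems. Section III applies it to examples. Section IV compares it with earlier work. The proofs are in Appendices A to D, and are not needed for using the test.

\section{II. Entanglement Test for a Qubit and a Qudit}

It costs nothing to replace the qubit by $N$ qubits in their symmetric subspace $\Sym^N$. Let $\rho\geq0$ be an unnormalized state on $\Sym^N\otimes\C^n$. The case $N=1$ is an arbitrary qubit--qudit state, and the case $n=1$ is a symmetric state of $N$ qubits. The state is separable if
\begin{equation}\label{sep}
\rho=\sum_i (z_iz_i^\dagger)^{\otimes N}\otimes\psi_i\psi_i^\dagger,
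\qquad z_i\in\C^2\setminus\{0\},\quad \psi_i\in\C^n .
\end{equation}

A \emph{frame} is a future pointing timelike vector $u^\mu$, or equivalently the positive definite matrix $U=u^\mu\sigma_\mu$, where $\sigma_\mu=(\mathbb I,\vec\sigma)$. Its scale will not matter. If $u$ is a unit vector, $U^{1/2}\in SL(2,\C)$ is the boost to the four-velocity $u$.

Choose $k$ frames $U_1,\dots,U_k$. Look for an operator $\tau$ on $k+N$ qubits and the qudit, supported on $\Sym^{k+N}\otimes\C^n$, such that
\begin{align}
\tau^{T_j}&\geq0\qquad(j=0,1,\dots,k+N),\label{ppt}\\
\rho&=\Tr_{1\dots k}\big[(U_1\otimes\dots\otimes U_k\otimes\mathbb I)\,\tau\big].\label{marg}
\end{align}
Here $T_j$ transposes the first $j$ qubits. Equation \eqref{marg} says that $\rho$ is what remains when the PLT $U_j^{1/2}$ is applied to the $j$th extra qubit and the extra qubits are discarded. If $\tau$ exists, we say that $\rho$ \emph{passes} in these frames. Finding $\tau$ is a semidefinite program. The choice $U_1=\dots=U_k=\mathbb I$ is the DPS test.

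A separable state passes in all frames. Indeed, for \eqref{sep} one can take
\[
\tau=\sum_i\frac{(z_iz_i^\dagger)^{\otimes(k+N)}\otimes\psi_i\psi_i^\dagger}{\prod_j z_i^\dagger U_jz_i}.
\]
Our main result is the converse. Put $d=Nn$ and
\begin{equation}\label{K}
K(N,n)=\left\lfloor\frac12\left((d-1)(d-2)-n\left\lfloor\frac{(N-1)^2}{4}\right\rfloor-\left\lfloor\frac{(d-1)^2}{4}\right\rfloor\right)\right\rfloor .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $k\geq K(N,n)$. A state on $\Sym^N\otimes\C^n$ is separable if and only if it passes for every choice of $k$ frames.}

\medskip
In the two cases of most interest, \eqref{K} becomes
\begin{equation}
K(1,n)=\left\lceil\frac{(n-3)(3n-1)}{8}\right\rceil,
\qquad
K(N,1)=\left\lfloor\frac{(N-2)^2}{4}\right\rfloor .
\end{equation}
For $n=2,3,4,5,6$ the first number is $0,0,2,4,7$. In the $2\times4$ case, $\tau$ is a $16\times16$ matrix and the frames are two points inside the Bloch ball.

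For a qubit and a qudit with $n\geq4$, the frames must be allowed to vary over an infinite set. A finite list of choices would amount to one semidefinite program, which is excluded by \cite{fawzi}. The next theorem shows that two other features of Theorem 1 are unavoidable.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) If $k<\frac12\lfloor n/6\rfloor^2$, some entangled state on $\C^2\otimes\C^n$ passes for every choice of $k$ frames.}

\emph{(b) Replace the qubits by qutrits, and the frames by positive definite $3\times3$ matrices. For $n\geq21$ and every $k$, some entangled state on $\C^3\otimes\C^n$ passes for every choice of $U_1,\dots,U_k$.}

\medskip
Thus the least number of extra qubits that completes the test is of order exactly $n^2$, and the test does not terminate in general if $SL(2,\C)$ is replaced by $SL(3,\C)$.

\section{III. Detection of Entanglement: Two Examples}

\subsection{Example-I}

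For two qubits, and for a qubit and a qutrit, $K=0$. Then $\tau=\rho$, and the test is the PPT test. For two qubits it therefore selects the same states as the inequality $\mu_0\geq\mu_1+\mu_2+\mu_3$ of \cite{sss}. Our proof does not use the theorems of St\o rmer and Woronowicz \cite{stormer} on which the PPT criterion usually rests. They are the cases $n=2,3$ of Theorem 1.

\subsection{Example-II}

Four symmetric qubits can be entangled with all partial transposes positive \cite{tura}. Since $K(4,1)=1$, one extra qubit is necessary and sufficient for this system. We show how it works on a family that can be handled exactly.

A matrix element of a symmetric state depends only on the numbers $a,b$ of ones in its two labels. Call it $m_{ab}$. For the product state with $z=(1,\zeta)$ it is $\zeta^a\bar\zeta^b$, so we write $m_{ab}=\langle\zeta^a\bar\zeta^b\rangle$ in general and extend linearly. For $M$ qubits, positivity under $T_j$ means that $\langle|v|^2\rangle\geq0$ for all polynomials $v$ of degree at most $M-j$ in $\zeta$ and at most $j$ in $\bar\zeta$.

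For real $s$, define $\rho_s$ by
\begin{equation}
(m_{00},m_{11},m_{22},m_{33},m_{44})=(7,2,1,2,7),\qquad m_{30}=m_{03}=s,
\end{equation}
with all other entries zero. The Gram matrices of the monomials split into blocks according to $a-b$ modulo $3$. The blocks without $s$ are positive semidefinite. The others are positive definite at $s=0$, with determinants $14-s^2$, $6-s^2$, $3-2s^2$ and $6-7s^2$. So $\rho_s$ is a PPT state exactly when $s^2\leq6/7$.

Now suppose that $\rho_s$ passes with $k=1$ and $U_1=\mathbb I$, and let $\nu_{ab}$ be the entries of $\tau$. Equation \eqref{marg} reads $m_{ab}=\nu_{ab}+\nu_{a+1,b+1}$. The polynomial $f=1-4|\zeta|^2+|\zeta|^4$ satisfies
\[
0=\langle f^2\rangle_\rho=\langle|f|^2\rangle_\tau+\langle|\zeta f|^2\rangle_\tau .
\]
Since $\tau^{T_2}\geq0$, both terms vanish. The Cauchy--Schwarz inequality then gives $\langle f\zeta^a\bar\zeta^b\rangle_\tau=0$ for $a,b\leq3$, so that $6\nu_{a+1,b+1}=m_{ab}+m_{a+1,b+1}$. This fixes the Gram matrix of $\bar\zeta,\ \zeta\bar\zeta^2,\ \zeta^2,\ \zeta^3\bar\zeta$ to be $1/6$ times
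\begin{equation}
\begin{pmatrix}
9&3&5s&s\\ 3&3&s&-s\\ 5s&s&3&3\\ s&-s&3&9
\end{pmatrix}.
\end{equation}
The determinant of this matrix is $36(s^4-12s^2+9)$, and it must be nonnegative. Hence the test detects bound entanglement for
\begin{equation}
6-3\sqrt3<s^2\leq 6/7 .
\end{equation}

All the remaining PPT states of the family are separable. Let $r_\pm=(2\pm\sqrt3)^{1/2}$ and $|\epsilon|\leq1$. Mix the twelve product states with $\zeta=re^{2\pi il/3}$, where $r\in\{\pm r_-,\pm r_+\}$ and $l=0,1,2$. Use the weights $(1+\epsilon_r)/12r^4$, with $\epsilon_{\pm r_-}=\pm\epsilon$ and $\epsilon_{\pm r_+}=\mp\epsilon r_-^2$. The result is $\rho_s$ with $s=\epsilon(r_+-r_-^3)/2$, that is, $s^2=\epsilon^2(6-3\sqrt3)$. For this family the rest frame alone finds the exact boundary.

\section{IV. Conclusion}

We have obtained a Lorentzian criterion that is necessary and sufficient for the separability of every qubit--qudit state, with an explicit number of extra qubits of optimal order. The criterion is a family of semidefinite programs with $3K$ real parameters. It is not a closed formula, and we make no claim about the cost of searching over the frames. We also do not know whether one extra qubit, instead of two, is enough for all $2\times4$ states.

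Lorentzian methods have been taken beyond two qubits in another direction, through positive maps that factor through Lorentz cones \cite{lapiana}. Every positive map on a qubit has such a factorization trivially, so that approach does not simplify the present problem. Harrow, Natarajan and Wu \cite{hnw} made the DPS hierarchy converge finitely by adding optimality conditions that depend on the observable being optimized. Our test keeps the DPS constraints and changes only the frames.

The link between extensions and sums of squares used in Appendix A comes from \cite{dps,fang}. Nonnegative polynomials on a compact smooth surface are sums of squares \cite{scheiderer}. This was recently extended to matrices \cite{dkmv}, by an argument that also passes through a vector bundle with a positive form. These results give no degree bound, and Reznick showed that no finite list of denominators can serve for all nonnegative ternary sextics \cite{reznick}. Our lower bound builds on his idea of rescaling a form that is not a sum of squares. Degree bounds for scalar forms with unrestricted denominators are due to Hilbert \cite{hilbert} and to Blekherman, Sinn, Smith and Velasco \cite{bssv}. From them we take the idea of working on a curve without real points.

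Positive definite bundles on the real plane were studied in \cite{kop}, and Lemma 2 adapts the monad construction familiar from instantons \cite{adhm,oss}. To our knowledge, the new step is the descent in Appendix C. It uses a Berry phase to find one Lorentz frame at a time, and so produces a denominator that is a product of boundedly many factors linear in the Bloch four-vector.

\section{Appendix A: Witnesses and Sums of Squares}

The \emph{symbol} of an operator $W$ on $M$ qubits and the qudit is the $n\times n$ matrix $W(z)=\langle z^{\otimes M}|W|z^{\otimes M}\rangle$. Its entries are polynomials of bidegree $(M,M)$ in $(z,\bar z)$. Such matrices correspond bijectively to operators on $\Sym^M\otimes\C^n$, and we use the same letter for both. The symbol of $U_j$ is written $q_j=z^\dagger U_jz$.

A symbol is a \emph{sum of squares} (SOS) if it is a finite sum of terms $v^\dagger v$, where $v$ is a row of polynomials of bidegree $(M-j,j)$ and $j$ may vary from term to term. These symbols form a closed convex cone. Multiplying by $z^\dagger Uz$ with $U\geq0$ preserves the SOS property.

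The terms $v^\dagger v$ are exactly the symbols of the operators $(\phi\phi^\dagger)^{T_j}$. If $\tau$ is supported on $\Sym^M\otimes\C^n$, then $\Tr(\tau W)$ depends only on the symbol of $W$. Therefore \eqref{ppt} says precisely that $\tau$ is nonnegative on the SOS cone, and \eqref{marg} says that
\begin{equation}\label{dual}
\Tr(\rho W)=\Tr(\tau\; q_1\cdots q_kW)\quad\text{for all }W .
\end{equation}
The following theorem is proved in Appendices B and C.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $W$ be an $n\times n$ symbol of bidegree $(N,N)$ with $W(z)\geq0$ for all $z$, and let $k\geq K(N,n)$. There are nonzero $2\times2$ matrices $U_1,\dots,U_k\geq0$ such that $q_1\cdots q_kW$ is SOS.}

\medskip\noindent\emph{Proof of Theorem 1.} Necessity was shown in Section II. Let $\rho$ be entangled. The separable cone is closed, so there is a $W$ with $W(z)\geq0$ and $\Tr(\rho W)<0$. By adding a small multiple of the identity, we arrange that $W(z)>0$ for $z\neq0$. Take $U_j$ from Theorem 3. Some of them may be lightlike, and we must move them into the light cone.

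Put $x=z^\dagger z$. The operator with symbol $q_jx^{N-1}\mathbb I$ is positive semidefinite. Its kernel is either zero or $\xi^{\otimes N}\otimes\C^n$ with $U_j\xi=0$, and $W$ is positive definite on this kernel. So for large $\Gamma$, each $W+\Gamma q_jx^{N-1}\mathbb I$ is a positive operator, and hence SOS.

For $\epsilon>0$ let
\[
\Pi_\epsilon=\prod_{j}(q_j+\epsilon x),\qquad
R_j=\prod_{i<j}(q_i+\epsilon x)\prod_{i>j}q_i ,
\]
and let $\Pi_0=q_1\cdots q_k$. Then $\Pi_\epsilon-\Pi_0=\epsilon x\sum_jR_j$, and $\Pi_\epsilon-q_jR_j$ is SOS. Consequently
\[
\Pi_\epsilon\,(W+k\Gamma\epsilon x^N\mathbb I)
=\Pi_0W+\epsilon x\sum_jR_j(W+\Gamma q_jx^{N-1}\mathbb I)
+\Gamma\epsilon x^N\sum_j(\Pi_\epsilon-q_jR_j)\mathbb I
\]
is SOS. If $\rho$ passed in the frames $U_j+\epsilon\mathbb I$, then \eqref{dual} would give $\Tr(\rho W)+k\Gamma\epsilon\,\Tr\rho\geq0$. This is false for small $\epsilon$. \hfill$\square$

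\section{Appendix B: Positive Bundles}

We replace $\bar z$ by an independent spinor $w$ and work on $X=\mathbb P^1\times\mathbb P^1$, the space of complex null directions. The conjugation $\sigma(z,w)=(\bar w,\bar z)$ has the Bloch sphere $S$ as its fixed set. For a function $\varphi$, put $\varphi^*=\overline{\varphi\circ\sigma}$. Sections of $\cO(a,b)$ are homogeneous of degree $a$ in $z$ and $b$ in $w$.

For a holomorphic vector bundle $E$, let $E^\sigma=\overline{\sigma^*E}$ and $E^\sharp=(E^\sigma)^\vee(1,1)$. Thus $\cO(a,b)^\sharp=\cO(1-b,1-a)$. A \emph{form} on $E$ is a map $h:E\to E^\sharp$ with $h^\sharp=h$. Concretely, $h(s,t)$ pairs a section $s$ near $\sigma y$ with a section $t$ near $y$, and gives a section of $\cO(1,1)$ near $y$. It is linear in $t$, and $h(t,s)=h(s,t)^*$.

We call $(G,h)$ a \emph{positive bundle} if $h$ is nondegenerate on all of $X$ and positive definite on $S$. The simplest examples are $\cO(1,0)$ and $\cO(0,1)$ with $h(s,t)=s^*t$. We say that $G$ \emph{carries} a symbol $W$ of bidegree $(M,M)$ if some map $\cO(-a,-b)^n\to G$, with $a+b=M-1$, pulls $h$ back to $W$.

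Write $\chi_0(F)$ for the Euler characteristic of $F(-1,-1)$. It is additive in exact sequences, and $\chi_0(\cO(a,b))=ab$. The \emph{charge} of a positive bundle is
\begin{equation}
c(G)=-\chi_0(G).
\end{equation}
We shall find a bundle of bounded charge that carries $W$, and then lower the charge to zero.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $W$ have bidegree $(N,N)$ and be positive definite on $S$. Suppose that $f=\det W$ defines a smooth curve $C\subset X$. Then $W$ is carried by a positive bundle with}
\begin{equation}\label{charge}
c(G)\leq(d-1)(d-2)-n\left\lfloor\frac{(N-1)^2}{4}\right\rfloor-\left\lfloor\frac{(d-1)^2}{4}\right\rfloor .
\end{equation}

\noindent\emph{Proof.} The curve $C$ has bidegree $(d,d)$, so it is connected and has genus $g=(d-1)^2$. It is invariant under $\sigma$ and does not meet $S$. Choose integers with $a+b=N-1$ and $a'+b'=d-1$, each pair as nearly equal as possible. Give the form $h=W\oplus f$ to
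\[
E=E_1\oplus E_2=\cO(-a,-b)^n\oplus\cO(-a',-b'),
\]
and regard $E$ as a subsheaf of $E^\sharp$ through $h$.

Since $C$ is smooth, $W$ has corank one along $C$. The quotients $L_i=E_i^\sharp/E_i$ are therefore line bundles on $C$, and
\[
\chi_0(L_1)=n\big[(1+a)(1+b)-ab\big]=d.
\]
The form extends to $E^\sharp$ with matrix $h^{-1}$, which has a simple pole along $C$. Its polar part is a diagonal form on $L_1\oplus L_2$. This form is everywhere nondegenerate on each summand, because the adjugate of $W$ vanishes nowhere on $C$.

We look for an isotropic line subbundle of $L_1\oplus L_2$. Take nonzero meromorphic sections $e_i$ of $L_i$. The ratio $\gamma$ of their polar squares satisfies $\gamma^*=\gamma$. Witt's theorem \cite{witt} states that every element of the function field of a smooth real curve without real points is a sum of two squares. Hence $-\gamma=\varphi^*\varphi$ for a meromorphic function $\varphi$ on $C$. The meromorphic map $t:L_1\to L_2$ defined by $te_1=\varphi e_2$ then has an isotropic graph.

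By nondegeneracy, $\mathrm{div}\,t+\sigma(\mathrm{div}\,t)=0$. As $\sigma$ has no fixed point on $C$, we can write $\mathrm{div}\,t=D_0-\sigma D_0$. Adding a multiple of $y+\sigma y$ to $D_0$, for any $y\in C$, we arrange that $\deg D_0$ is $g$ or $g+1$. By the Riemann--Roch theorem there is a meromorphic $\theta$ with $D=D_0+\mathrm{div}\,\theta\geq0$. Replace $t$ by $t\theta/\theta^*$. The graph is still isotropic, and now $\mathrm{div}\,t=D-\sigma D$. So the line subbundle $\Lambda\subset L_1\oplus L_2$ spanned by the graph contains a copy of $L_1(-\sigma D)$, and
\[
\chi_0(\Lambda)\geq d-g-1=-(d-1)(d-2).
\]

Let $G$ be the preimage of $\Lambda$ in $E^\sharp$. It is the kernel of a surjection onto a line bundle on $C$, so it is locally free. The form $h$ is holomorphic on $G$ because $\Lambda$ is isotropic. On $E$, its determinant vanishes only along $C$, to order two. Passing to $G$ lowers this order by one for each argument of $h$, so $h$ is nondegenerate on $G$. Near $S$ we have $G=E$. Thus $G$ is positive, and it carries $W$ through $E_1\subset G$. Finally, $\chi_0(G)=nab+a'b'+\chi_0(\Lambda)$, which gives \eqref{charge}. \hfill$\square$

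\medskip\noindent\textbf{Lemma 2.} \emph{The charge of a positive bundle $G$ is an even number $2p\geq0$. There are a space $V$ of dimension $2p$, and spaces $H_1,H_2$ with nondegenerate Hermitian forms $\eta_1,\eta_2$, each with exactly $p$ negative eigenvalues, such that $G$ is the middle cohomology of a complex}
\begin{equation}\label{monad}
\cO\otimes V\ \xrightarrow{\ \Delta\ }\ \cO(1,0)\otimes H_1\oplus\cO(0,1)\otimes H_2\ \xrightarrow{\ \Delta^\dagger\ }\ \cO(1,1)\otimes V .
\end{equation}
\emph{The map $\Delta$ is injective at every point, $\Delta^\dagger$ is its adjoint for $\eta=\eta_1\oplus\eta_2$, and $h$ is induced by $\eta$.}

\medskip
In coordinates, $\Delta=(A(z),B(w))$ with $A(z)=z_0A_0+z_1A_1$ and $B(w)=w_0B_0+w_1B_1$. Taking adjoints with respect to $\eta$ and a fixed scalar product on $V$, we have
\begin{equation}\label{iso}
\Delta^\dagger(v_1,v_2)=\sum_i\big(w_iA_i^\dagger v_1+z_iB_i^\dagger v_2\big),
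\qquad A_i^\dagger A_j+B_j^\dagger B_i=0 .
\end{equation}
The second relation expresses $\Delta^\dagger\Delta=0$.

\medskip\noindent\emph{Proof.} If $s$ is a section of $G(-1,-1)$, then $h(s,s)$ is a section of $\cO(-1,-1)$ and is zero. By positivity $s$ vanishes on $S$, and hence everywhere. It follows that $H^0(G(-i,-j))=0$ for $i,j\in\{1,2\}$. Since $G^\vee\cong G^\sigma(-1,-1)$, Serre duality gives $H^2(G(-i,-j))=0$ for the same $i,j$.

We use the Beilinson spectral sequence on $X$, which comes from the Koszul resolution of the diagonal \cite{oss,buchdahl}. For a bundle $F$ it converges to $F$, and its first page has the terms $H^l(F(-i,-j))\otimes\cO(-i,-j)$, with $i,j\in\{0,1\}$, in column $-i-j$. For $F=G(-1,-1)$ only the row $l=1$ survives. After twisting back, $G$ is the only cohomology of a complex of the shape \eqref{monad}. Its last term is $\cO(1,1)\otimes H^1(G(-1,-1))$, of rank $c(G)$. Its first map is injective at every point because $G$ is locally free.

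There are no higher Ext groups among the four line bundles $\cO$, $\cO(1,0)$, $\cO(0,1)$, $\cO(1,1)$. There are also no nonzero maps backwards along \eqref{monad}. Hence a map between the cohomology bundles of two such complexes lifts uniquely to a map of complexes \cite{oss}. The operation $\sharp$ preserves the shape \eqref{monad}. So $h:G\to G^\sharp$ lifts to an isomorphism of complexes, which is self-adjoint by uniqueness. Its middle component is a constant form $\eta_1\oplus\eta_2$, since there are no nonzero maps between $\cO(1,0)$ and $\cO(0,1)$. Its last component identifies the second map of the complex with $\Delta^\dagger$. In particular, $\dim V=c(G)$.

At a point of $S$, the subspace $\Delta V$ is isotropic and $(\Delta V)^\perp/\Delta V$ is positive definite. So the numbers $p_i$ of negative eigenvalues of $\eta_i$ satisfy $p_1+p_2=c(G)$. Let $\pi_i$ be the $\eta_i$-orthogonal projection onto a maximal negative subspace of $H_i$. A nonzero null vector has a nonzero negative part. Therefore the square matrix $(\pi_1A(z),\pi_2B(\bar z))$ is invertible on the unit sphere $S^3\subset\C^2$. Its determinant winds $p_1-p_2$ times along the circle $e^{i\vartheta}z$. Since $S^3$ is simply connected, $p_1=p_2$. \hfill$\square$

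\medskip
If $c(G)=0$, Lemma 2 says that $G$ is an orthogonal sum of copies of $\cO(1,0)$ and $\cO(0,1)$. \emph{A symbol carried by a positive bundle of charge zero is therefore SOS.}

\section{Appendix C: Finding the Frames}

A frame $U$ defines a smooth conic $\{q=0\}\subset X$, where $q=\sum w_iU_{ij}z_j$. A \emph{line} is a curve $z=\mathrm{const}$ or $w=\mathrm{const}$. Both kinds of curve are copies of $\mathbb P^1$, on which every bundle is a direct sum of line bundles $\cO(m)$.

\medskip\noindent\textbf{Lemma 3.} \emph{If $c(G)>0$, the restriction of $G$ to some line, or to the conic of some frame, has a summand of degree at least two.}

\medskip\noindent\emph{Proof.} For a Hermitian $2\times2$ matrix $P$, define the Hermitian $2p\times2p$ matrix
\[
\kappa(P)=\sum_{i,j}P_{ji}A_i^\dagger A_j .
\]
On pure states, $\kappa(zz^\dagger)=A(z)^\dagger A(z)=-B(\bar z)^\dagger B(\bar z)$. By Lemma 2, this has at most $p$ negative and at most $p$ positive eigenvalues.

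Suppose that $\kappa$ is invertible throughout the closed Bloch ball. Its negative eigenspaces then form a bundle of rank $p$ over the ball, which has a continuous basis $\Phi(P)$. The map $A(z)$ sends the negative eigenspace of $\kappa(zz^\dagger)$ isomorphically onto a negative subspace of $H_1$. So $\det\big(\pi_1A(z)\Phi(zz^\dagger)\big)$ vanishes nowhere on $S^3$. But it winds $p$ times along the circle $e^{i\vartheta}z$, which is impossible for $p>0$. In physical terms, the negative levels carry Berry flux through the Bloch sphere, so the gap must close somewhere.

Hence $\kappa(P)y=0$ for some nonzero $P\geq0$ and some $y\neq0$. By a linear change of $z$, with the conjugate change of $w$, we may assume that $P=\mathbb I$ or $P=\mathrm{diag}(1,0)$. In each case we exhibit a curve, with homogeneous coordinates $(t_0,t_1)$, and a nonzero vector in $V$ whose image under $\Delta$ is $t_0d_0+t_1d_1$. Here $d_0,d_1$ will be constant vectors annihilated by $\Delta^\dagger$ along the curve.

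If $P=\mathbb I$, take the conic $z_0w_0+z_1w_1=0$, with $z=(t_0,t_1)$ and $w=(t_1,-t_0)$. Then $\Delta y=t_0d_0+t_1d_1$ with
\[
d_0=(A_0y,-B_1y),\qquad d_1=(A_1y,B_0y).
\]
Equation \eqref{iso} gives $\Delta^\dagger d_0=t_1\kappa(\mathbb I)y=0$ and $\Delta^\dagger d_1=-t_0\kappa(\mathbb I)y=0$.

If $P=\mathrm{diag}(1,0)$, consider the point $z=w=(1,0)$ of $S$. There the vector $(A_0y,0)$ is null and orthogonal to $\Delta V$. By positivity it equals $(A_0y',B_0y')$ for some $y'\in V$. If $y'\neq0$, take the line $w=(1,0)$ with $z=t$, and $d_j=(A_jy',0)$. Then $\Delta y'=t_0d_0+t_1d_1$ and $\Delta^\dagger d_j=-B_j^\dagger B_0y'=0$. If $y'=0$, then $A_0y=0$. The same calculation applies to $y$ on the line $z=(1,0)$, with $d_j=(0,B_jy)$.

In every case $d_0,d_1$ define sections $e_0,e_1$ of $G\otimes\cO(-1)$ on the curve, with $t_0e_0+t_1e_1=0$. They are not both zero, because $\Delta$ is injective and $\cO(-1)\otimes V$ has no sections. Hence $e_0=t_1e$ and $e_1=-t_0e$ for a nonzero section $e$ of $G\otimes\cO(-2)$ on the curve. \hfill$\square$

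\medskip\noindent\textbf{Lemma 4.} \emph{Suppose that a positive bundle $G$ with $c(G)>0$ carries $W$. For some nonzero $U\geq0$, with symbol $q$, the product $qW$ is carried by a positive bundle of smaller charge.}

\medskip\noindent\emph{Proof.} We treat the two cases of Lemma 3 separately.

\emph{Timelike case.} Let $Q$ be the conic, with coordinates chosen so that $q=z_0w_0+z_1w_1$. Write $G|_Q=\bigoplus_i\cO(1+m_i)$, and let $m\geq1$ be the sum of the positive $m_i$. On $Q$ the form takes values in $\cO(2)$. By nondegeneracy the $m_i$ are symmetric about zero, and two summands pair to zero if $m_i+m_j>0$. So the sum $F$ of the summands with $m_i>0$ is isotropic, and $F^\perp$ is the sum of those with $m_i\geq0$. Thus
\[
F^\perp/F=\cO(1,0)|_Q\otimes H,
\]
where $H$ has a constant nondegenerate Hermitian form.

On $Q$, multiplication by $\xi=w_0/z_1=-w_1/z_0$ identifies $\cO(1,0)$ with $\cO(0,1)$, and $\xi^*\xi=-1$. Adding $\cO(1,0)$ to $G$ therefore adds a positive direction to $H$, while adding $\cO(0,1)$ adds a negative one. Neither changes the charge or the fact that $G$ carries $W$. So we may assume that $H$ has equally many positive and negative directions.

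Choose an isotropic subspace of $H$ of half its dimension. Its preimage in $F^\perp$ is an isotropic subbundle $\Lambda\subset G|_Q$ of rank $r/2$, where $r$ is the rank of $G$. The quotient $T=G|_Q/\Lambda$ has degree $r/2-m$. Let $G_1$ be the kernel of $G\to T$, which is locally free.

On $G_1$ the form $h$ is divisible by $q$, and its determinant vanishes to order exactly $r$ along $Q$. Hence $h/q$ is nondegenerate, with values in $\cO$. It is positive definite on $S$, where $q>0$. So both $G_1(1,0)$ and $G_1(0,1)$ are positive bundles. Multiplication by $q$ maps $G(-1,-1)$ into $G_1$ and pulls $h/q$ back to $qh$. Both bundles therefore carry $qW$.

It remains to compute their charges. Write $\det G=\cO(r_1,r_2)$. The isomorphism $G\cong G^\sharp$ gives $r_1+r_2=r$. Restricting to one line of each kind, we find
\[
\chi_0(G(1,0))+\chi_0(G(0,1))=2\chi_0(G)+r .
\]
Also $\chi_0(T(1,0))=\chi_0(T(0,1))=\deg T=r/2-m$. Subtracting,
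\[
c(G_1(1,0))+c(G_1(0,1))=2c(G)-2m .
\]
One of the two charges is thus smaller than $c(G)$.

\emph{Lightlike case.} Let $\ell=\{\lambda=0\}$ be the line, and let $\cO(m)\subset G|_\ell$ be a summand with $m\geq2$. The lines $\ell$ and $\sigma\ell=\{\lambda^*=0\}$ meet in a single point $y_0$, which lies on $S$. Near each point of $\ell$, choose a section $e$ of $G$ that generates $\cO(m)$ along $\ell$. Near $y_0$ the function $h(e,e)$ is invertible, by positivity, so that $G=\cO e\oplus e^\perp$ there. Define $G'$ by
\[
G'=\begin{cases}
\cO\,(\lambda^*/\lambda)e\oplus e^\perp&\text{near }y_0,\\
G+\cO\,\lambda^{-1}e&\text{near }y\in\ell\setminus\{y_0\},\\
\{s\in G:\ h(e,s)=0\text{ on }\sigma\ell\}&\text{near }\sigma y,
\end{cases}
\]
and by $G'=G$ elsewhere. These descriptions agree on overlaps and do not depend on the choice of $e$.

In the first description the matrix of $h$ is unchanged. The second and third are dual to each other under $h$. So $G'$ is a positive bundle. Multiplication by $\lambda^*$ sends local sections of $G$ into $G'$. Hence $G'$ carries $\lambda\lambda^*W$, and $\lambda\lambda^*$ is the symbol of a matrix $U\geq0$ of rank one.

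Let $G_+$ be $G+\cO\lambda^{-1}e$ along the whole of $\ell$, and $G$ elsewhere. The normal bundle of $\ell$ is trivial, so $G_+/G$ is a line bundle of degree $m$ on $\ell$. The quotient $G_+/G'$ is a line bundle on $\sigma\ell$. The image of $G$ in it is paired nondegenerately with $\cO(m)$ by $h$, and so has degree $1-m$. By the first description, this image has colength one, at $y_0$. Thus $G_+/G'$ has degree $2-m$. For a line bundle on a line, $\chi_0$ equals the degree. Therefore
\[
c(G')=c(G)-m+(2-m)<c(G).
\]
This completes the proof. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 3.} Suppose first that $W$ satisfies the hypotheses of Lemma 1. Start from the bundle given there and apply Lemma 4 repeatedly. By Lemma 2 the charge is even and nonnegative, so it drops by at least two at each step. By \eqref{charge} and \eqref{K}, it reaches zero after at most $K(N,n)$ steps. At that point $W$ times the accumulated factors is SOS. Any remaining $U_j$ can be taken to be $\mathbb I$.

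Matrices of corank at least two have codimension four. By Bertini's theorem, a general complex matrix of bidegree $(N,N)$ therefore has a smooth determinant curve. Hermitian symbols are a real form of the space of these matrices, so a general Hermitian symbol has one too. Every $W$ with $W(z)\geq0$ is thus a limit of symbols covered by Lemma 1. Normalize their matrices $U_j$ to have trace one and pass to a convergent subsequence. The result follows because the SOS cone is closed. \hfill$\square$

\section{Appendix D: The Number of Extra Qubits}

\noindent\emph{Proof of Theorem 2(a).} Put $e=\lfloor n/6\rfloor\geq1$ and $N=6e$. We have
\[
\Sym^N\subset\C^2\otimes\Sym^{N-1}\subset\C^2\otimes\C^n .
\]
A symmetric state that passes as a state of $N$ qubits also passes as a qubit--qudit state, with the same $\tau$. The product vectors of $\C^2\otimes\C^n$ that lie in $\Sym^N$ have the form $z^{\otimes N}$, so the two notions of separability agree. It is enough to treat $N$ symmetric qubits.

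Let $\Sigma$ be the set of scalar symbols $J$ of bidegree $(N,N)$ such that $q_1\cdots q_kJ$ is SOS for some $U_j\geq0$ of trace one. It is a closed cone of nonnegative functions. Its elements of integral one over $S$ form a compact set, so its convex hull is also closed.

Suppose that some nonnegative $W$ lies outside this convex hull. Separate it from the hull by a Hermitian operator, and add a small multiple of the identity. This gives $\rho$ with $\Tr(\rho W)<0$ and $\Tr(\rho J)>0$ for all nonzero $J\in\Sigma$. For any frames, the functional $q_1\cdots q_kJ\mapsto\Tr(\rho J)$ is then strictly positive on the nonzero SOS symbols in its domain. Separating its kernel from a compact base of the SOS cone, we can extend it to a functional that is nonnegative on the whole cone. By \eqref{dual}, $\rho$ passes in all frames. It is a state by \eqref{marg}, and $W$ shows that it is entangled.

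It remains to show that $k\geq e^2/2$ if every nonnegative $W$ is a sum of elements of $\Sigma$. We use Robinson's nonnegative sextic \cite{robinson},
\[
R(y_0,y_1,y_2)=\sum_iy_i^6-\sum_{i\neq j}y_i^4y_j^2+3y_0^2y_1^2y_2^2 .
\]
It vanishes at the ten points $(1,\pm1,\pm1)$, $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. The cubics through the first eight are spanned by $y_1(y_1^2-y_0^2)$ and $y_2(y_2^2-y_0^2)$, so no cubic passes through all ten. After a linear change of variables, the ten zeros are $(1,p_i)$ with $p_i\in\mathbb R^2$.

Let $x_\mu=z^\dagger\sigma_\mu z$, choose distinct $t_1,\dots,t_e\in(-\frac12,\frac12)$, and put
\[
g_0=x_0^e,\qquad g_1=\prod_i(x_1-t_ix_0),\qquad g_2=\prod_i(x_2-t_ix_0).
\]
The curves $g_1=0$ and $g_2=0$ meet in exactly $2e^2$ \emph{base points}, all on $S$. Near each of them, $(g_1/g_0,g_2/g_0)$ are real analytic coordinates on $S$. For small $\epsilon$, the nonnegative symbol
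\[
W_\epsilon=R(\epsilon g_0,g_1,g_2)
\]
vanishes near each base point at the ten points with coordinates $\epsilon p_i$.

By assumption, $W_\epsilon$ has a nonzero summand $J_\epsilon\in\Sigma$, which vanishes at all these points. Normalize its integral to one and write $q_1\cdots q_kJ_\epsilon=\sum_l|v_l|^2$. The number of terms can be bounded independently of $\epsilon$. Along a sequence $\epsilon\to0$, the $q_j$ and $v_l$ converge, and $J_\epsilon\to J\neq0$.

Each $v_l$, viewed as a function on $S$ through a local choice of $z$, vanishes at the points $\epsilon p_i$. Its cubic Taylor polynomial at the base point is therefore $O(\epsilon^4)$ at these points. A cubic is determined by its values at the $p_i$. Hence the Taylor coefficients of order $j\leq3$ are $O(\epsilon^{4-j})$, and the limit of $v_l$ vanishes to order at least four at every base point.

Each limiting $q_j$ has at most one zero on $S$. So the curve $J=0$ has multiplicity at least eight at all but at most $k$ of the base points. A general curve $g_1+tg_2=0$ passes through all the base points and shares no component with $J=0$. The bidegrees of these two curves are $(e,e)$ and $(6e,6e)$. B\'ezout's theorem gives
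\[
12e^2\geq8(2e^2-k),
\]
which is $k\geq e^2/2$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2(b).} Six symmetric qutrits embed in $\C^3\otimes\C^{21}$, and the reduction to the cone $\Sigma$ is unchanged. Suppose that, for all small $\epsilon$, the symbol
\[
W_\epsilon=R\big(\epsilon|z_0|^2,\ |z_1|^2-|z_0|^2,\ |z_2|^2-|z_0|^2\big)
\]
is a sum of elements of $\Sigma$. Construct $J\neq0$ as above, and put $z=(1,r_1e^{i\vartheta_1},r_2e^{i\vartheta_2})$.

For each fixed $\vartheta$, the Taylor argument shows that $q_1\cdots q_kJ$ vanishes to order eight at $r_1=r_2=1$. The factor $q_1\cdots q_k$ is nonzero there for a dense set of $\vartheta$. By continuity, $J$ itself vanishes there to order eight for every $\vartheta$, and so does each of its Fourier components in $\vartheta$. Such a component is a monomial in $r_1,r_2$ times a polynomial of degree at most six in $r_1^2,r_2^2$. It must therefore be zero. This gives $J=0$, a contradiction. \hfill$\square$

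\begin{thebibliography}{99}
\bibitem{peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
\bibitem{hhh} M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A \textbf{223}, 1 (1996).
\bibitem{sss} J. Samuel, K. Shivam and S. Sinha, \emph{Detecting qubit entanglement: an alternative to the PPT test}, arXiv:1712.06801.
\bibitem{sss2} J. Samuel, K. Shivam and S. Sinha, \emph{Lorentzian geometry of qubit entanglement}, arXiv:1801.00611.
\bibitem{vdd} F. Verstraete, J. Dehaene and B. De Moor, Phys. Rev. A \textbf{64}, 010101(R) (2001).
\bibitem{avron} J. E. Avron and O. Kenneth, Ann. Phys. \textbf{324}, 470 (2009).
\bibitem{stormer} E. St\o rmer, Acta Math. \textbf{110}, 233 (1963); S. L. Woronowicz, Rep. Math. Phys. \textbf{10}, 165 (1976).
\bibitem{ph} P. Horodecki, Phys. Lett. A \textbf{232}, 333 (1997).
\bibitem{dps} A. C. Doherty, P. A. Parrilo and F. M. Spedalieri, Phys. Rev. A \textbf{69}, 022308 (2004).
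\bibitem{fawzi} H. Fawzi, Commun. Math. Phys. \textbf{386}, 1319 (2021), arXiv:1905.02575.
\bibitem{tura} J. Tura, R. Augusiak, P. Hyllus, M. Ku\'s, J. Samsonowicz and M. Lewenstein, Phys. Rev. A \textbf{85}, 060302(R) (2012).
\bibitem{lapiana} F. La Piana and A. M\"uller-Hermes, arXiv:2506.14480; G. Aubrun, F. La Piana and A. M\"uller-Hermes, arXiv:2606.27825.
\bibitem{hnw} A. W. Harrow, A. Natarajan and X. Wu, Commun. Math. Phys. \textbf{352}, 881 (2017).
\bibitem{fang} K. Fang and H. Fawzi, Math. Program. \textbf{190}, 331 (2021).
\bibitem{scheiderer} C. Scheiderer, Manuscripta Math. \textbf{119}, 395 (2006).
\bibitem{dkmv} M. A. Dritschel, I. Klep, S. McCullough and J. Vol\v{c}i\v{c}, arXiv:2608.23073.
\bibitem{reznick} B. Reznick, Proc. Amer. Math. Soc. \textbf{133}, 2829 (2005), arXiv:math/0306163.
\bibitem{hilbert} D. Hilbert, Acta Math. \textbf{17}, 169 (1893).
\bibitem{bssv} G. Blekherman, R. Sinn, G. G. Smith and M. Velasco, \emph{Nonnegativity certificates on real algebraic surfaces}, arXiv:2409.08834.
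\bibitem{kop} M.-A. Knus, M. Ojanguren and R. Parimala, Comment. Math. Helv. \textbf{57}, 400 (1982).
\bibitem{adhm} M. F. Atiyah, N. J. Hitchin, V. G. Drinfeld and Yu. I. Manin, Phys. Lett. A \textbf{65}, 185 (1978).
\bibitem{oss} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on Complex Projective Spaces} (Birkh\"auser, 1980), Chapter II, Sections 3.1 and 4.1.
\bibitem{witt} E. Witt, J. Reine Angew. Math. \textbf{171}, 4 (1934).
\bibitem{buchdahl} N. P. Buchdahl, Math. Z. \textbf{194}, 143 (1987).
\bibitem{robinson} R. M. Robinson, in \emph{Selected Questions of Algebra and Logic} (Nauka, Novosibirsk, 1973), p. 264.
\end{thebibliography}

\end{document}
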